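\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\om{\omega}
\def\Om{\Omega}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\de{\delta}
\def\ep{\epsilon}
\def\si{\sigma}
\def\la{\lambda}
\def\La{\Lambda}
\def\vt{\vartheta}
\def\na{\nabla}
\def\we{\wedge}
\def\db{\bar\partial}
\def\mc{\mathcal}
\def\F{\mathcal{F}}
\def\CC{\mathcal{C}}
\def\g{\mathfrak{g}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\e{{\bf e}}
\def\ad{\mathrm{ad}}
\def\dv{\operatorname{div}}
\def\re{\operatorname{Re}}
\def\nt{\noindent}

\begin{document}

\title{Compactness in foliated Donaldson theory without tautness}
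\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the tautness hypothesis from S. Wang's convergence theorem for foliated anti-self dual $SU(2)$-connections, outside two classes of codimension-4 Riemannian foliations, and we give a counterexample in each class. On every other non-taut foliation, the strongly irreducible solutions on all bundles obey a single pointwise curvature bound. We also prove that convergence can be achieved by basic gauge transformations when the connections are strongly irreducible or some leaf is compact. Without such a condition this is false, even for taut foliations.
\end{abstract}

\maketitle

\nt{\em Keywords}: Riemannian foliation, non-taut foliation, Molino sheaf, foliated anti-self duality, Higgs field, Uhlenbeck compactness.\\

\nt MSC (2020) - Primary: 57R57. Secondary: 53C12, 53C07.

\section{Introduction}

Instanton equations in dimensions above four go back to Corrigan et al \cite{cd} and Donaldson-Thomas \cite{dt}. Their compactness theory, due to Tian \cite{t}, starts from a bound on the Yang-Mills energy. For the equation $*(F_A\we\Om)=-F_A$ with $\Om$ closed, this bound is topological. Chen and Wentworth \cite{cw} extended the analysis to arbitrary $\Om$. The bound must then be assumed, or be supplied by a further structure such as a taming form \cite{ds}.

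Wang \cite{w} took $\Om$ to be the characteristic form of a codimension-4 Riemannian foliation $\F$, and studied the basic solutions, called foliated anti-self dual (FASD) connections. His main result \cite[Theorem 6.5]{w} concerns taut foliations. It states that a sequence of FASD connections on a foliated $SU(2)$-bundle subconverges, after basic bundle isomorphisms, away from finitely many compact leaves.

Two questions remain. The first is whether tautness is needed. For a non-taut foliation the top basic cohomology vanishes, so Chern-Weil theory gives no control of the energy, and in \cite[Remark 6.6]{w} the bound is a hypothesis. The second is whether the isomorphisms can really be taken basic. Baraglia and Hekmati \cite{bh} showed that Uhlenbeck compactness modulo basic gauge transformations fails in general, and a variant of their example contradicts the theorem as stated (Example \ref{red}). In foliated Seiberg-Witten theory, Kordyukov, Lejmi and Weber \cite{klw} obtain compactness by assuming both tautness and a lattice condition on the first basic cohomology.

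In this paper we answer both questions. Let $\g$ be Molino's structure algebra of $\F$. We call $\F$ {\em exceptional} if it is not taut and
$$\mbox{either}\quad \g\cong\R\ \mbox{ and some leaf is compact},\qquad\mbox{or}\quad \g\cong\R^2 .$$
We call a connection {\em strongly irreducible} if its adjoint bundle has no parallel real line subbundle.

If $\F$ is neither taut nor exceptional, we show that there is one constant which bounds the curvature of every strongly irreducible FASD connection on every foliated $SU(2)$-bundle (Theorem \ref{bound}). So the loss of the topological bound makes the theory more rigid: there is no bubbling, and only finitely many topological types of bundles carry such connections. For every non-exceptional foliation, taut or not, we then prove the convergence theorem with basic isomorphisms and with no energy hypothesis, provided the connections are strongly irreducible or some leaf is compact (Theorem \ref{conv}). Finally, neither exceptional class can be admitted. Each contains a foliation with strongly irreducible FASD connections of unbounded energy on a fixed foliated bundle (Theorem \ref{sharp}).

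The main tool is the Molino sheaf of transverse Killing fields. It lifts to the bundle and preserves every basic connection, so each connection has a Higgs field $\Phi$. We will see that $\Phi$ controls both the energy and the failure of compactness modulo basic gauge, and that a strongly irreducible solution cannot have $\Phi$ large everywhere relative to its curvature.\\

\nt Table of contents

Section \ref{mol}: The Molino sheaf.

Section \ref{est}: Estimates for foliated anti-self dual connections.

Section \ref{non}: The curvature bound on non-taut foliations.

Section \ref{comp}: Basic gauges and compactness of the moduli space.

Section \ref{exc}: The exceptional foliations.

\section{The Molino sheaf}\label{mol}

Throughout, $M$ is a closed connected oriented manifold, $\F$ is a transversely oriented Riemannian foliation of codimension 4, and $g$ is a bundle-like metric. We write $Q=TM/T\F$, and $g_Q,\nu,\chi,\kappa$ for the transverse metric, the transverse volume form, the characteristic form and the mean curvature form. The foliation is {\em taut} if $\kappa=0$ for some $g$. A {\em transverse field} is a basic section of $Q$.

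Let $E$ be a foliated $SU(2)$-bundle with principal bundle $P$. A connection $A$ is {\em basic} if, in foliation charts and basic frames, it is pulled back from the 4-dimensional transversals. It is {\em FASD} if it is basic and $*(F_A\we\chi)=-F_A$, that is, if it is anti-self dual (ASD) on the transversals. Stars, divergences and Laplacians will from now on be the transverse ones. We use the norm $|a|^2=-\mathrm{Tr}(a^2)$ on $\mathfrak{su}(2)$ and put $YM(A)=\int_M|F_A|^2$.

Borrowing a term from \cite{km}, we call $A$ {\em twisted reducible} if $\ad P$ has a parallel real line subbundle, and {\em strongly irreducible} otherwise. When $H^1(M;\Z_2)=0$, strong irreducibility is ordinary irreducibility.

\subsection{Structure theory}

We use the following theorem of Molino \cite[Chapters 4, 5]{m}. For a transversely parallelizable foliation of a closed connected manifold, the leaf closures are the fibers of a smooth fiber bundle. The germs of transverse fields that commute with all global transverse fields form a locally constant sheaf of Lie algebras, the {\em commuting sheaf}. Evaluation identifies each stalk with the tangent space of the leaf closure modulo that of the leaf.

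This applies to the lifted foliation of the oriented orthonormal frame bundle $\hat M$ of $Q$, and gives a fibration $\hat M\to W$. The commuting sheaf consists of the natural lifts $\hat X$ of the sections $X$ of a locally constant sheaf $\CC$ of transverse Killing fields on $M$. This is the {\em Molino sheaf}, and its stalk is $\g$. We also regard $\CC$ as a flat vector bundle, with the non-flat metric $|\hat X|^2=|X|^2+|\na X|^2$. A {\em section} of $\CC$ always means a local flat section.

Let $\g_x\subset\CC_x$ consist of the fields vanishing at $x$, and put $\varrho(x)=\dim\g-\dim\g_x$. This is the codimension of the leaf through $x$ in its closure, so $\varrho(x)=0$ iff that leaf is compact. The algebra $\g_x$ acts faithfully on $Q_x$, and it acts skew-symmetrically on both $Q_x$ and $\CC_x$. In particular,
\begin{equation}\label{nil}
\mbox{if $\ad X$ is nilpotent and non-zero, then $X$ vanishes nowhere.}
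\end{equation}

For a local flat basis $X_i$ of $\CC$, set $J=|\hat X_1\we\hat X_2\we\cdots|$. Then $\vt=d\log J$ is a global closed basic 1-form. It is exact iff the monodromy of $\CC$ has determinant $\pm1$. Since $\hat X$ is Killing, $\vt(X)=\mathrm{tr}\,\ad X$ for every section $X$. The next lemma is a form of the twisted duality of Sergiescu \cite{se}.

\begin{lem}\label{stokes}
There is a linear functional $I$ on basic functions, comparable with $\int_M$ on non-negative ones, such that $I(\dv Z-\vt(Z))=0$ for every global transverse field $Z$. If $\F$ is not taut, then $\vt$ is not exact.
\end{lem}

\nt{\em Proof}. The transverse metric of $\hat M$ descends to $W$, and so do basic functions. Let $I$ be the integral over $W$. The horizontal lift of $Z$ has the same divergence as $Z$, commutes with the $\hat X_i$, and projects to a field $\bar Z$ on $W$. Contracting the transverse volume of $\hat M$ with all the $\hat X_i$ gives $J$ times the volume of $W$. Taking Lie derivatives, we get $\dv Z=\dv\bar Z+\vt(Z)$, which proves the first claim.

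If $\vt=dw$, then $f\nu\mapsto I(e^wf)$ vanishes on exact basic 4-forms but not on $\nu$. So the top basic cohomology is non-zero, and by Masa's theorem \cite{ma} this is equivalent to tautness. q.e.d.

\subsection{Non-taut foliations of codimension four}

\begin{pro}\label{types}
Suppose $\F$ is neither taut nor exceptional. Then one of the following holds, and in particular $\F$ has no compact leaf.

{\em 1)} $\varrho\geq3$ everywhere.

{\em 2)} $\CC$ has a flat line subbundle $\mc V$ whose non-zero sections $X$ vanish nowhere, and $\vt-d\log|X|$ is exact.

{\em 3)} $\g$ is the algebra $\mathfrak e(2)$ of Euclidean motions of the plane, the non-zero sections of the translation subbundle $\mc V$ vanish nowhere, and $\g_x\neq0$ for all $x$.
\end{pro}

\nt{\em Proof}. Assume $\varrho\leq2$ somewhere. We first claim:
\begin{equation}\label{int}
\mbox{if $\max\varrho\geq3$, every closed basic 1-form annihilating $\CC$ is exact.}
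\end{equation}
Indeed, the $SO(4)$-orbit in $W$ corresponding to $x$ has codimension $4-\varrho(x)$. So the action has cohomogeneity one and a singular orbit, and its orbit space is an interval. By van Kampen's theorem, $H_1(W)$ is generated by loops in orbits. The given form induces a closed form on $W$ vanishing on the orbits, and (\ref{int}) follows.

\nt Case 1. $\g$ is unimodular. Then $\vt$ annihilates $\CC$ and is not exact, so $\max\varrho\leq2$. Near a point $x$ where $\varrho$ is maximal, the orbits of $\CC$ foliate a transversal, so $\g_x$ acts trivially on the normal space of the orbit. Hence $\g_x\subset\mathfrak{so}(2)$ and $\dim\g\leq3$.

We have $\g\neq0$ because $\vt\neq0$. If $\g\cong\R$, then no leaf is compact and 2) holds with $\mc V=\CC$. A unimodular algebra of dimension 2 is abelian, which is excluded. If $\dim\g=3$, there is a basis with $R\in\g_x$ and
$$[R,X_1]=X_2,\qquad [R,X_2]=-X_1,\qquad [X_1,X_2]=cR.$$
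For $c\ne0$ the monodromy would preserve a non-degenerate Killing form, making $\vt$ exact. So $c=0$, and 3) follows from (\ref{nil}) and $\varrho\leq2$.

\nt Case 2. $\g$ is not unimodular. Take any $x$ with $\varrho(x)\leq2$. The skew action of $\g_x$ on $\CC_x/\g_x$ preserves the non-zero covector $\vt$, so it is trivial. Thus $\g_x$ is an ideal. For $Y\in\g_x$ the Killing identity gives $\na\na Y=0$ at $x$, so $\na[X,Y]=\pm[\na X,\na Y]$ there. Hence every $\ad X$ is skew on $\g_x$. It follows that $\CC_x/\g_x$ is not unimodular. It is therefore the non-abelian 2-dimensional algebra $\mathfrak{aff}$, and $\g_x\subset\mathfrak{so}(2)$ is central. So $\g$ is $\mathfrak{aff}$ or $\mathfrak{aff}\oplus\R$, and $\g_x$ is its center.

Let $\mc V=[\CC,\CC]$. By (\ref{nil}), it remains to show that the monodromy of $\CC/\mc V$ has determinant $\pm1$. The quotient of $\CC$ by $\mc V$ and the center is trivialized by $\mathrm{tr}\,\ad$. If the center is spanned by $Y\ne0$, then $Y$ vanishes wherever $\varrho\leq2$, so $\max\varrho=3$. The form $d\log|\hat Y|$ annihilates $\CC$, so it is exact by (\ref{int}). Thus the center has monodromy $\pm1$, and 2) holds. q.e.d.

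\subsection{The Higgs field of a basic connection}

Applying Molino's theorem to a foliated principal bundle is a known device; see \cite{el,li}. Put $\hat P=P\times_M\hat M$.

\begin{lem}\label{lift}
Suppose $E$ admits a basic connection. There is a locally constant sheaf $\CC_E$ on $M$ of $SU(2)$-invariant transverse fields of $P$, projecting onto $\CC$, with the following properties.

{\em 1)} Its sections preserve every basic connection on $E$.

{\em 2)} The leaf closures in $\hat P$ are the fibers of a fiber bundle. Their tangent spaces are spanned by those of the leaves and by the natural lifts of the sections of $\CC_E$.

{\em 3)} If $E$ has a non-flat strongly irreducible basic connection, then $\CC_E\to\CC$ is an isomorphism.
\end{lem}

\nt{\em Proof}. A basic connection $A$, the solder form and the Levi-Civita form give a transverse parallelism of $\hat P$. The commuting sheaf does not depend on $A$, and its germs preserve these three forms for every $A$. So they are lifts of germs of invariant fields on $P$ that preserve $A$ and cover Killing fields. The group $SU(2)\times SO(4)$ preserves the sheaf, which therefore descends to a sheaf $\CC_E$ on $M$ satisfying 1) and 2).

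Global transverse fields of $\hat M$ lift to $\hat P$ by means of $A$, so $\CC_E$ projects into $\CC$. Leaf closures in $\hat P$ map onto leaf closures in $\hat M$. By Sard's theorem the projection is then onto at one point, and hence everywhere. Its kernel consists of local parallel sections of $\ad P$ and spans a parallel subbundle. Rank 3 makes $A$ flat, while rank 1 or 2 makes it twisted reducible. q.e.d.\\

We use the same letter for a section of $\CC_E$ and its image in $\CC$.

\begin{df}
The {\em Higgs field} of a basic connection $A$ is the bundle map $\Phi:\CC_E\to\ad P$ given by $\Phi_X=A(X)$.
\end{df}

This is the moment of equivariant Chern-Weil theory \cite[Chapter 7]{bgv}. Write $F=F_A$. From $\mc L_XA=0$ we get
\begin{equation}\label{str}
d_A\Phi_X=-\iota_XF,\qquad F(X,Y)=[\Phi_X,\Phi_Y]+\Phi_{[X,Y]}.
\end{equation}
Moreover an $X$-invariant tensor $s$ with values in $\ad P$ satisfies
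\begin{equation}\label{inv}
[\Phi_X,s]=\na_Xs+\na X\cdot s,
\end{equation}
where a dot denotes a universal contraction of tensor indices.

\section{Estimates for foliated anti-self dual connections}\label{est}

In this section $A$ is FASD. Fix a smooth fiber metric on $\CC_E$, taking that of $\CC$ when $\CC_E=\CC$. Positive constants $c,C$ depend only on $(M,\F,g)$ and $\CC_E$. In particular they are independent of $E$ when $\CC_E=\CC$.

On a transversal, $d_A^*F=0$. So (\ref{str}) and the Weitzenb\"ock formula give
\begin{equation}\label{wei}
\na^*\na\Phi_X=\na X\cdot F,\qquad \na^*\na F=\mathrm{Riem}\cdot F+[F\cdot F].
\end{equation}
We also need Uhlenbeck's estimate \cite{u1,dk}. There are $\ep_0,r_0>0$ such that for transversal balls of radius $r\leq r_0$,
\begin{equation}\label{eps}
\int_{B_r(y)}|F|^2\leq\ep_0\quad\Longrightarrow\quad|\na^jF(y)|\leq C_jr^{-2-j}\quad(j\geq0).
\end{equation}
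In particular $\sup|\na F|\leq C(1+\sup|F|)^{3/2}$.

\begin{lem}\label{two}
{\em 1)} If $\varrho\geq m\geq1$ everywhere, then $\sup|F|\leq C(1+YM(A))^{2/m}$.

{\em 2)} Fix a flat subbundle $\mc V\subset\CC_E$ whose sections have no common zero in $Q$. Then $YM(A)\leq C\int_M|\Phi|_{\mc V}|^2$.
\end{lem}

\nt{\em Proof}. 1) The local flows of $m$ pointwise independent sections of $\CC$ are isometries preserving $|F|$. For small $r$ they move $B_r(y)$ to at least $cr^{-m}$ disjoint positions in one transversal, uniformly in $y$. So $\int_{B_r(y)}|F|^2\leq Cr^mYM(A)$. Apply (\ref{eps}) with $r=c(1+YM(A))^{-1/m}$.

2) Take a transversal ball on which a section $X$ of $\mc V$ has no zero, and a cutoff function $\psi$ on it. Anti-self duality gives $|d_A\Phi_X|^2=\frac12|X|^2|F|^2$. Pairing the first equation of (\ref{wei}) with $\psi^2\Phi_X$ yields $\int\psi^2|F|^2\leq C\int\psi|F||\Phi_X|$. Now use Cauchy-Schwarz and sum over finitely many charts. q.e.d.\\

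The next result rests on a mechanism familiar from monopoles \cite{jt}: a large Higgs field makes the components orthogonal to it massive.

\begin{pro}\label{large}
There is a constant $\de>0$ such that $A$ is twisted reducible whenever $1+\sup|F|\leq\de^2\inf|\Phi|^2$.
\end{pro}

\nt{\em Proof}. Define $\Psi_Y=[\Phi_Y,F]$. We differentiate the tensor $\Psi$ using the flat connection of $\CC_E$. Fix a point and let $\La=|\Phi|$ there, so that
$$1\leq\de\La,\qquad |F|\leq\de^2\La^2,\qquad|\na F|\leq C\de^3\La^3 .$$
Choose a section $X$, of unit length at the point, with $|\Phi_X|\geq c\La$. Let $\perp$ denote the component orthogonal to $\Phi_X$. In $\mathfrak{su}(2)$,
$$|[\Phi_X,a]|\geq c\La|a^\perp|,\qquad |[a,b]|\leq C(|a^\perp||b|+|a||b^\perp|).$$
The second equation of (\ref{str}) gives $c\La|\Phi^\perp|\leq C(|F^\perp|+|\Phi^\perp|)$. So for small $\de$,
\begin{equation}\label{perp}
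\La|\Phi^\perp|\leq C|F^\perp|,\qquad c\La|F^\perp|\leq|\Psi_X|\leq|\Psi|\leq C\La|F^\perp|.
\end{equation}
The form $\Psi_X$ is $X$-invariant and orthogonal to $\Phi_X$. By (\ref{inv}) and (\ref{perp}), again for small $\de$,
\begin{equation}\label{mass}
\La|\Psi|\leq C|\na\Psi|.
\end{equation}
From $[\Phi_X,\na F]=\na\Psi_X+[\iota_XF,F]$ we then get $\La|(\na F)^\perp|\leq C|\na\Psi|$. Expanding $\na^*\na[\Phi_Y,F]$ by (\ref{str}) and (\ref{wei}), we obtain
\begin{align*}
|\na^*\na\Psi|&\leq C\big(|\Psi|+\La|F||F^\perp|+|F^\perp||\na F|+|F||(\na F)^\perp|\big)\\
&\leq C\de^2\La|\na\Psi|.
\end{align*}
Let $\Delta=\dv\na$ on a transversal through the point. The derivatives of the metric of $\CC_E$ contribute at most $C(|\Psi|^2+|\Psi||\na\Psi|)$ to $\Delta|\Psi|^2$. Therefore, by (\ref{mass}),
$$\tfrac12\Delta|\Psi|^2\geq(1-C\de)|\na\Psi|^2\geq c\La^2|\Psi|^2 .$$
Applied at a maximum of $|\Psi|$ on $M$, this shows $\Psi\equiv0$. By (\ref{perp}), the image of $\Phi$ is a line subbundle of $\ad P$ containing the values of $F$. It is parallel by (\ref{str}). q.e.d.\\

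The first equation of (\ref{str}) also gives, on $M$,
\begin{equation}\label{gro}
\big|d|\Phi|\big|\leq C(|\Phi|+|F|).
\end{equation}

\begin{cor}\label{nocpt}
If $\F$ has no compact leaf and $A$ is strongly irreducible, then $\sup|\Phi|$ is bounded in terms of an upper bound for $YM(A)$.
\end{cor}

\nt{\em Proof}. Lemma \ref{two} bounds $\sup|F|$, and Proposition \ref{large} then bounds $\inf|\Phi|$. Integrate (\ref{gro}) along paths. q.e.d.\\

Near a compact leaf the curvature may concentrate. There we use equivariant localization instead.

\begin{lem}\label{leaf}
Let $y$ lie on a compact leaf, and fix a small transversal annulus $N=B_{2r}(y)\setminus B_r(y)$. Then for every section $X$ near $y$,
$$\int_N|\Phi_X|^2\leq C_{X,r}\big(|\Phi_X(y)|^2+YM(A)\big),$$
and $\Phi_X(y)$ does not depend on $A$.
\end{lem}

\nt{\em Proof}. The field $X$ is vertical over $y$, which gives the last claim. In normal coordinates at $y$, its image in $\CC$ is an infinitesimal rotation. Let $\al_3$ be the volume form of $S^3$ with total mass 1, and choose $\al_1$ on $S^3$ with $d\al_1=\iota_X\al_3$. Pull both back radially, and set
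$$\Theta=|\Phi_X|^2\al_3-2\langle\Phi_X,F\rangle\we\al_1 .$$
By (\ref{str}), $d|\Phi_X|^2=-2\iota_X\langle\Phi_X,F\rangle$ and $d\langle\Phi_X,F\rangle=-\frac12\iota_X\langle F\we F\rangle$. Hence $d\Theta=-\al_1(X)\langle F\we F\rangle$, where $\al_1(X)$ is bounded. The integral of $\Theta$ over $\partial B_t(y)$ tends to $|\Phi_X(y)|^2$ as $t\to0$. By Stokes' theorem it is at most $|\Phi_X(y)|^2+C\,YM(A)$ for all $t\le 2r$. Integrate over $r\leq t\leq2r$ and absorb the term $\int_N|\Phi_X||F|$. q.e.d.

\section{The curvature bound on non-taut foliations}\label{non}

\begin{thm}\label{bound}
Suppose $\F$ is neither taut nor exceptional. There is a constant $K$, depending only on $(M,\F,g_Q)$, such that
$$\sup_M|F_A|\leq K$$
for every strongly irreducible FASD connection $A$ on every foliated $SU(2)$-bundle over $M$.
\end{thm}

\nt{\em Proof}. We may assume that $A$ is not flat. Then $\CC_E=\CC$, so the constants of Section \ref{est} do not depend on $E$. We go through the cases of Proposition \ref{types}.

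\nt Case 1. Let $\La=\sup|\Phi|$. By Lemma \ref{two} it suffices to bound $\La$, so assume $\La\geq1$. The same lemma gives $YM(A)\leq C\La^2$ and $\sup|F|\leq C\La^{4/3}$. Let $s_1\geq s_2\geq s_3$ be the singular values of $\Phi$ at a point. By (\ref{str}), $s_1s_2\leq C\La^{4/3}$.

An ASD form is determined by its restriction to any 3-plane. Since $\varrho\geq3$, each component of $F$ is thus a combination, with bounded coefficients, of terms $[\Phi_Y,\Phi_Z]+\Phi_{[Y,Z]}$. Inserting this in $d|\Phi_X|^2=-2\langle\Phi_X,\iota_XF\rangle$ gives $\big|d|\Phi|^2\big|\leq C(|\Phi|^2+s_1s_2s_3)$. As $s_1^2s_2s_3\leq(s_1s_2)^2$, we get
$$\big|d|\Phi|^3\big|\leq C(|\Phi|^3+\La^{8/3}).$$
Integrating along paths, $\La^3\leq C(\inf|\Phi|^3+\La^{8/3})$. If $\La$ were large, we would have $\inf|\Phi|\geq c\La$. Together with $\sup|F|\leq C\La^{4/3}$, this contradicts Proposition \ref{large}.

\nt Case 2. We show that no such $A$ exists. Take a non-zero section $X$ of $\mc V$, and put $\eta=X^\flat/|X|^2$ and $u=\Phi_X/|X|$. Note that $u$ is globally defined up to sign. Since $\iota_Xd\eta=0$, we have $d\eta\we d\eta=0$ and
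$$F\we d\eta=\eta\we\iota_XF\we d\eta=d_A\Phi_X\we\eta\we d\eta .$$
Thus $d_A(F\we\eta-\Phi_X\,\eta\we d\eta)=0$. By anti-self duality, $*(F\we\eta)=\pm|X|^{-2}d_A\Phi_X$. So this identity reads
\begin{equation}\label{cons}
d_A^*\big(|X|^{-1}(d_Au+u\xi)\big)=0,
\end{equation}
where $\xi=d\log|X|\pm|X|^2*(\eta\we d\eta)$ is a global basic 1-form.

Write $\vt=d\log|X|+dw$, and set $\si_\ep=u(|u|^2+\ep^2)^{-1/2}$. Then $Z_\ep=e^w\langle\si_\ep,d_Au+u\xi\rangle$ is a global basic 1-form, which we view as a transverse field. By (\ref{cons}),
$$\dv Z_\ep-\vt(Z_\ep)=e^w(P_\ep+R_\ep),$$
where
$$P_\ep=\langle d_A\si_\ep,d_Au\rangle\geq0,\qquad R_\ep=\frac{\ep^2\langle d_Au,u\xi\rangle}{(|u|^2+\ep^2)^{3/2}} .$$
The functions $R_\ep$ are uniformly bounded and tend to 0 pointwise as $\ep\to0$. So Lemma \ref{stokes} gives $P_\ep\to0$ in $L^1$.

Also $Z_\ep\to Z=e^w(d|u|+|u|\xi)$ boundedly and almost everywhere. Hence the Lipschitz function $|u|\geq0$ is a weak solution of the linear elliptic equation $\dv Z=\vt(Z)$. By the Harnack inequality \cite[Theorem 8.20]{gt}, either $u\equiv0$ or $u$ has no zero. In the first case $\iota_XF=0$, so $F=0$. In the second, $P_\ep\to|u|\,|d_A(u/|u|)|^2$, so $u$ spans a parallel line subbundle. Both are excluded.

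\nt Case 3. Locally choose a flat basis $X_1,X_2$ of $\mc V$ on which $\g$ acts by multiples of the standard rotation. At each $x$ there is $R\in\g_x$ with $[R,X_1]=X_2$ and $[R,X_2]=-X_1$. Since $R$ vanishes at $x$, (\ref{str}) gives $[\Phi_R,\Phi_{X_1}]=-\Phi_{X_2}$ and $[\Phi_R,\Phi_{X_2}]=\Phi_{X_1}$ there. So $\Phi_{X_1},\Phi_{X_2}$ are orthogonal and of equal length. Their bracket is $F(X_1,X_2)$, whence $|\Phi|_{\mc V}|^2\leq C|F|$. Part 2) of Lemma \ref{two} now gives $YM(A)\leq C\,YM(A)^{1/2}$, and part 1) finishes the proof. q.e.d.

\begin{ex}\label{hyp}
Let $B\in SL_2(\Z)$ have trace greater than 2. Let $M_j$ be the mapping torus of $B\times\cdots\times B$ on $T^{2j}$, foliated by the stable directions in the fibers. For $j=1$ this is Carri\`ere's flow \cite{ca}. The foliation is transversely modeled on hyperbolic $(j+1)$-space, and has $\g=\R^j$ and no compact leaf. It is not taut, since its transverse volume form is exact as a basic form. On $M_3$ the transverse metric is Einstein, so the Levi-Civita connection of the negative spinor bundle of $Q$ is FASD. Its holonomy group is $SU(2)$. Thus non-flat connections as in Theorem \ref{bound} do exist.
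\end{ex}

\section{Basic gauges and compactness of the moduli space}\label{comp}

We come to the main convergence theorem. A basic 4-form $\tau$ is regarded as the current $\om\mapsto\int_M\tau\we\om$.

\begin{thm}\label{conv}
Suppose $\F$ is not exceptional. Let $\{A_\al\}$ be a sequence of FASD connections on a foliated $SU(2)$-bundle $E$. Assume that the $A_\al$ are strongly irreducible, or that $\F$ has a compact leaf. Then there are a subsequence $\{A_\be\}$, a finite union $S$ of compact leaves $L_j$, positive integers $n_j$, and an FASD connection $\tilde A$ on a foliated $SU(2)$-bundle $\tilde E$, such that:

{\em 1)} There are basic isomorphisms $\rho_\be:E|_{M\setminus S}\to\tilde E|_{M\setminus S}$ with $\rho_\be(A_\be)\to\tilde A$ smoothly on compact subsets of $M\setminus S$.

{\em 2)} As currents, $\mathrm{Tr}(F_{A_\be}^2)\to\mathrm{Tr}(F_{\tilde A}^2)+8\pi^2\sum n_jL_j$.

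{\em 3)} $YM(A_\be)\to YM(\tilde A)+8\pi^2\sum n_j\mathrm{vol}(L_j)$.

{\em 4)} If $\F$ is not taut, then $S=\emptyset$ and $\tilde E=E$.

\nt For exceptional $\F$, parts {\em 1)--3)} hold under the additional assumption that $YM(A_\al)$ is bounded.
\end{thm}

\nt{\em Proof}. If $\F$ is taut, there is a bundle-like metric with the same $g_Q$ and with $\kappa=0$. For that metric, $YM(A_\al)=\int_M\mathrm{Tr}(F_{A_\al}^2)\we\chi$ is independent of $\al$ \cite[Proposition 3.3]{w}. With Theorem \ref{bound}, the energy is therefore bounded in all cases. We pass to subsequences freely. Steps 1 and 5 follow \cite{w}.

\nt Step 1. {\em The blow-up set}. On the transversals of a finite regular foliation atlas, the measures $|F_{A_\al}|^2\nu$ converge weakly to a finite holonomy invariant measure $\mu$. Its atoms of mass at least $\ep_0$ form a finite invariant set. The saturation $S$ of this set is a finite union of compact leaves. By (\ref{eps}), the curvatures and all their covariant derivatives are uniformly bounded on compact subsets of $M\setminus S$.

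\nt Step 2. {\em The Higgs fields $\Phi_\al$ are uniformly bounded on compact subsets of $M\setminus S$}. If no leaf is compact, this is Corollary \ref{nocpt}. Otherwise apply Lemma \ref{leaf} to an annulus away from $S$, and integrate (\ref{gro}) along paths in the connected set $M\setminus S$. By (\ref{str}), all covariant derivatives of $\Phi_\al$ are then bounded too.

\nt Step 3. {\em Basic gauges on compact sets}. Choose small $r_j\downarrow0$. The sets $\Om_j=\{\mathrm{dist}(\cdot,S)\geq r_j\}$ are compact and saturated. Fix $j$. By Step 1 and Uhlenbeck's compactness theorem \cite{u2}, there are ordinary gauge transformations $u_\al$ over $\Om_j$ such that $u_\al(A_\al)$ converges smoothly. By Step 2, we may assume that $u_\al\Phi_\al u_\al^{-1}$ converges too.

For two indices $\al,\ga$, regard $v=u_\ga^{-1}u_\al$ as an equivariant function on $\hat P|_{\Om_j}$ with values in the unit quaternions. Put $\na v=dv+A_\ga v-vA_\al$. Each covariant derivative $\na^kv$ is bounded independently of $\al,\ga$. The derivative of $v$ along a leaf is given by $\na v$, and its derivative along the lift of a section $X$ of $\CC_E$ is
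$$\na_Xv-(\Phi_{\ga,X}\,v-v\,\Phi_{\al,X}).$$
Both tend to zero uniformly as $\al,\ga\to\infty$. By Lemma \ref{lift}, these directions span the leaf closures, which have uniformly bounded intrinsic diameter. So we can fix $\ga$ such that, for all $\al\geq\ga$, the oscillation of $v$ on each leaf closure is less than $1/2$.

Let $\bar v$ be the average of $v$ over the leaf closures, for an $SU(2)\times SO(4)$-invariant metric on $\hat P$. It is basic and equivariant, and $|\bar v|\geq1/2$. Thus $w_\al=\bar v/|\bar v|$ is a basic gauge transformation over $\Om_j$.

To estimate it, let $H$ be a vector field on $\hat P$ representing one of the four standard horizontal transverse fields of $A_\ga$. Its flow permutes the leaf closures. So there is a smooth function $f_H$ with $H\bar\psi=\overline{H\psi+f_H\psi}$ for all functions $\psi$. Now $\na_H\psi=H\psi-\psi A_\al(H)$, and the basic function $A_\al(H)$ is constant on leaf closures. Hence
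$$\na_H\bar\psi=\overline{\na_H\psi+f_H\psi},$$
with $f_H$ independent of $\al$. By iteration, every $\na^k\bar v$ is bounded independently of $\al$, and so is every $\na^kw_\al$. Since $w_\al(A_\al)=A_\ga-(\na w_\al)w_\al^{-1}$, a subsequence of $w_\al(A_\al)$ converges smoothly on $\Om_j$.

\nt Step 4. {\em Patching}. A basic gauge transformation over $\Om_{j+1}$ agrees on $\Om_j$ with one defined on all of $M\setminus S$. To see this, choose a smooth non-decreasing function $h>r_{j+1}$ on $[0,\infty)$ with $h(r)=r$ for $r\geq r_j$. On each normal geodesic from $S$, carry the value at distance $h(r)$ to distance $r$ by parallel transport for a fixed basic connection. These geodesics project to radial geodesics of the transversals, so the result is basic.

We thus have, for every $j$, basic gauge transformations $w_\al^j$ of $E|_{M\setminus S}$ such that $w^j_\al(A_\al)$ converges on $\Om_{j+1}$. There, $w_\al^j(w_\al^{j+1})^{-1}$ subconverges to a basic gauge transformation. Extend its restriction to $\Om_j$, and compose $w_\al^{j+1}$ with the extension. Doing this inductively, we make consecutive limits agree on $\Om_j$. A diagonal sequence then converges on $M\setminus S$ to an FASD connection of finite energy.

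\nt Step 5. {\em Extension over $S$}. By the removable singularity theorem \cite{u1}, the limit extends smoothly over each transversal, and so over each foliation chart. The transition maps intertwine these smooth connections off $S$. Hence they extend smoothly and remain basic. This defines $\tilde E$ and $\tilde A$, and proves 1).

By the four-dimensional theory \cite[Section 4.4]{dk}, $\mu-|F_{\tilde A}|^2\nu$ is a sum of atoms with masses in $8\pi^2\Z$. By holonomy invariance the mass is a constant $8\pi^2n_j$ along $L_j$. Since $\mathrm{Tr}(F^2)=|F|^2\nu$ for FASD connections, integrating a test form along plaques gives 2). The test form $\chi$ gives 3). Part 4) holds because there is then no compact leaf, by Proposition \ref{types}. q.e.d.

\begin{cor}
Suppose $\F$ is neither taut nor exceptional. In the space of FASD connections on $E$ modulo basic gauge transformations, the strongly irreducible ones have compact closure for the $C^\infty$ topology. Only finitely many topological $SU(2)$-bundles carry such connections.
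\end{cor}

\nt{\em Proof}. The first claim is Theorem \ref{conv}. The second follows from Theorem \ref{bound}, since only finitely many bundles admit a connection with a given pointwise curvature bound \cite{u2}. q.e.d.

\begin{rem}
When $\kappa=0$, part 3) is the identity between foliation charges in \cite[Theorem 6.5]{w}. The theorems of \cite{t,cw} apply to FASD connections as well. They need the energy bound as input, and their gauge transformations need not be basic.
\end{rem}

\begin{ex}\label{red}
In the absence of compact leaves, twisted reducible connections cannot be allowed in general.

1) We adapt the example of \cite{bh}. Let $\F$ be a linear flow with dense orbits on $T^5$, which is taut. Let $\xi\neq0$ be a constant basic 1-form. The flat connections $n\xi\,\mathrm{diag}(i,-i)$ on the trivial foliated bundle have unbounded Higgs fields. So no subsequence converges after basic isomorphisms, and part 1) of \cite[Theorem 6.5]{w} fails for this sequence.

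2) Let $M=M_1\times S^2$, with $M_1$ as in Example \ref{hyp} and the product transverse metric. This foliation is neither taut nor exceptional. Let $\nu_1,\nu_2$ be the two area forms. As $\nu_1$ is exact as a basic form, the pullback $L$ of $T^*S^2$ has an FASD connection of curvature $i(\nu_2-\nu_1)$. All the bundles $L^n\oplus L^{-n}$ are trivial as foliated $SU(2)$-bundles, while the energy grows like $n^2$.
\end{ex}

\section{The exceptional foliations}\label{exc}

\begin{thm}\label{sharp}
Each of the two exceptional classes contains a foliation that admits a bundle-like metric, a foliated $SU(2)$-bundle $E$, and strongly irreducible FASD connections on $E$ of arbitrarily large energy.
\end{thm}

Such a foliation is automatically non-taut, and the conclusions of Theorems \ref{bound} and \ref{conv} fail for it. The next two subsections give the proof.

\subsection{The case $\g\cong\R$ with a compact leaf}

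We use a self-similar Gibbons-Hawking metric \cite{gh}. Metrics with infinitely many centers appear in \cite{akl}, and the passage from singular monopoles to instantons is due to Kronheimer \cite{kr}.

\nt Step 1. {\em The foliation}. Let $\la=(3+\sqrt5)/2$ and $\Ga=\Z+\Z\la$. Both $\la$ and $\la-1$ are units of this ring. Write $x=(t,z)\in\R\times\C$ and put
$$p_\pm=(\pm1,1),\qquad G_k^\pm=\frac1{2|x-3^kp_\pm|},\qquad V=\sum_{k\in\Z}\la^k(G_k^++G_k^-).$$
The sum converges on the simply connected set $U=\R^3\setminus\{0,3^kp_\pm\}$, and $V(3x)=\la V(x)/3$. Up to sign, the periods of $*dV$ are $2\pi\la^k$ around the poles and $4\pi/(\la-1)$ on the unit sphere. They lie in $2\pi\Ga$.

Let ${\bf T}=(\Ga\otimes\R)/2\pi\Ga$, and let $\varpi:\Ga\otimes\R\to\R$ be the natural map. There is a principal ${\bf T}$-bundle over $U$ with a connection whose image $\eta$ under $\varpi$ satisfies $d\eta=*dV$. The flow along $\ker\varpi$ is dense in the fibers. It has the transverse hyperk\"ahler metric
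$$g_0=V|dx|^2+V^{-1}\eta^2,\qquad\mbox{with K\"ahler forms}\quad\om_i=dx_i\we\eta+V*dx_i .$$
The map $x\mapsto3x$ multiplies $*dV$ by $\la$. So it has a lift $\de$, equivariant for the automorphism $\la$ of ${\bf T}$, with $\de^*\eta=\la\eta$. Then $\de^*g_0=3\la g_0$.

Near $p_\pm$ the bundle is the Hopf bundle times $S^1$, with total space $(B^4\setminus0)\times S^1$. The flow is transverse to $B^4$, and $g_0$ extends smoothly over $B^4$ as usual. Add the circles $0\times S^1$ and their $\de$-translates, and divide by $\de$. This gives a closed oriented 5-manifold $M$ over $N=(\R^3\setminus0)/3^{\Z}$, with a flow that has two closed orbits.

Put $\phi=|x|^{\log\la/\log3}$ and $g_Q=g_0/(|x|\phi)$. The flow is Riemannian, with $\g\cong\R$. Since $\de$ acts on $\ker\varpi$ by $\la^{-1}$, we can choose a locally ${\bf T}$-invariant bundle-like metric in which a fixed generator of $\ker\varpi$ has length $\phi$. Then $\kappa=-d\log\phi$. Thus Stokes' theorem holds for basic forms against $\phi^{-1}\chi$.

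\nt Step 2. {\em Reducible solutions}. For $n\geq1$ let
$$\Psi_n=\frac n{2|x|}+\sum_k(G_k^+-G_k^-),\qquad h=\Psi_n/V.$$
The form $*d\Psi_n$ descends to $N\setminus\{p_\pm\}$ and has periods in $2\pi\Z$. So there is a line bundle with a connection $d+iB$ such that $dB=*d\Psi_n$. On its pullback, the connection $d+i(B-h\eta)$ has ASD curvature $i(V*dh-dh\we\eta)$. This is bounded, since $h$ is Lipschitz near $p_\pm$. As in Step 5 of Theorem \ref{conv}, we obtain an FASD connection on a foliated line bundle $L_n$ over $M$. We may take $L_n=L_0\otimes H^n$, with $H$ pulled back from $N$.

Let $A_n$ be the induced connection on $E_n=L_n\oplus L_n^{-1}$. Its curvature is a non-constant affine function of $n$, so $YM(A_n)\to\infty$. Trivializing $H$ near $p_\pm$ identifies $E_n$ with $E_0$ there. This identification extends over the rest of the 3-manifold $N$, because $SU(2)$ is 2-connected. So all the $E_n$ are isomorphic as foliated bundles. It remains to deform $A=A_n$ to nearby strongly irreducible solutions.

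\nt Step 3. {\em There are no obstructions}. We use the Fredholm and regularity theory of transversely elliptic basic operators \cite{el,klw}. Let $\na^*\na$ be taken for $g_0$. For a basic section $s$ over $M$,
\begin{equation}\label{lio}
\na^*\na(s/|x|)=0\quad\Longrightarrow\quad\na s=0 .
\end{equation}
Indeed $1/|x|$ is harmonic, so $\dv(|x|^{-2}\na|s|^2)=2|x|^{-2}|\na s|^2$, and the maximum principle applies.

If $\om$ is in the cokernel of $d_A^+$, then $d_A(\phi\om)=0$. We can write $\phi\om=\sum s_i\om_i/|x|$ with the $s_i$ defined on $M$. The Weitzenb\"ock formula gives $\na^*\na(s_i/|x|)=0$, so the $s_i$ are parallel. Then $d|x|\we\om=0$, which forces the self dual form $\om$ to vanish. Thus $d_A^+$ is onto.

Likewise, by (\ref{lio}), the cokernel of $|x|\phi\na^*\na$ on basic sections of $L_n^{\pm2}$ consists of parallel sections. It is zero because these bundles are not flat.

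\nt Step 4. {\em An infinitesimal deformation}. Use the complex structure with $(1,0)$-forms $dz$ and $Vdt+i\eta$. Over $U$, the equation $\db s=0$ for a basic section amounts to holomorphicity in $z$ together with a homogeneous linear ordinary differential equation in $t$. These are compatible, as the curvature has type $(1,1)$.

The elliptic curve $T=\{t=0\}/3^{\Z}$ bounds a solid torus containing $p_+$ but not $p_-$. So one of $L_n^{\pm2}$, call it $L$, has degree 2 on $T$. Choose a holomorphic section $f$ of $L|_T$ with $f(1)\ne0$, and extend it holomorphically to $|t|<|z|/2$. Let $\psi$ be a smooth function of $t/|z|$, equal to 0 below $-1/4$ and to 1 above $1/4$. Then $b=f\db\psi$ is a $\db$-closed basic form on $M$.

We claim that $b$ is not $\db$-exact. If $b=\db s$ with $s$ basic, then $s_+=s+(1-\psi)f$ is holomorphic for $t\geq0$, and $s_-=s-\psi f$ is holomorphic for $t\leq0$. Since $s_+-s_-=f$ on $T$, one of them, say $s_+$, is non-zero at $(0,1)$. As $\deg L|_T>0$, it has a zero $(0,z_0)$ with $z_0\notin3^{\Z}$. It then vanishes on the half-lines $\{t\geq0,\,z=3^kz_0\}$, which miss the poles. These accumulate at the center of the disc $\{t=1,|z|<1/2\}$. So $s_+$ vanishes on that disc, hence on an open subset of $T$, hence on $T$. This is a contradiction.

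By Step 3 and the K\"ahler identities, we can solve $\om_1\we\partial(b+\db s_1)=0$. Choose $s_2$ so that $a=b+\db s_1+d_As_2$ is $L^2$-orthogonal to the image of $d_A$. Then $d_A^+a=0$, and $a$ is not $d_A$-exact. We view $a$ as a form with values in $\ad P=\R\oplus L$. The implicit function theorem in the Coulomb slice gives a smooth curve $A(\ep)$ of FASD connections with $A(0)=A$ and $A'(0)=a$.

Suppose $A(\ep_j)$ is twisted reducible for some non-zero $\ep_j\to0$. Fix a loop whose $A$-holonomy in $SO(3)$ is a small non-trivial rotation. For $A(\ep)$, the only line invariant under this holonomy is the axis, spanned by a unit vector $\si(\ep)$ that is smooth in $\ep$. So the holonomy of any given loop fixes $\si(\ep_j)$ for large $j$. Differentiating the parallel transport of $\si(\ep)$ at $\ep=0$ therefore gives a well-defined section $\dot\si$ with $d_A\dot\si+[a,\si]=0$. Here $\si$ is the parallel unit section of the summand $\R$, and $\dot\si$ is basic because $a$ is. This makes $a$ exact, a contradiction. Hence $A(\ep)$ is strongly irreducible for all small $\ep\ne0$. q.e.d.

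\subsection{The case $\g\cong\R^2$}

Here the FASD equation reduces to a deformation of Hitchin's equation on a surface, and we deform his Teichm\"uller solutions \cite{hi}.

\nt Step 1. {\em The foliation}. Let $\ep$ be a high power of $\sqrt2-1$. Take hyperbolic elements $a,b\in SL_2(\R)$ with perpendicular axes and
$$\mathrm{tr}^2a=4+\ep,\qquad\mathrm{tr}^2b=4+8/\ep,\qquad\mbox{so that}\quad\mathrm{tr}^2ab=6+\ep+8/\ep .$$
Their translation lengths satisfy $\sinh(l_a/2)\sinh(l_b/2)=\cos(\pi/4)$. So they pair opposite sides of a quadrilateral with angles $\pi/4$, and generate a Fuchsian group $\langle a,b\mid[a,b]^2\rangle$. The kernel of its map onto the quaternion group defines a hyperbolic surface $\Sigma$ of genus 3 and area $8\pi$.

The element $a^4$ gives a homologically non-trivial geodesic whose length tends to 0 with $\ep$. By the collar lemma, the harmonic form dual to the underlying simple geodesic has small $L^2$ norm. So we can fix $\ep$ and a harmonic 1-form $\tau\neq0$ with integer periods and $\|\tau\|_{L^1}\leq1$.

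Let $\mc O\subset\R$ be the ring generated by the three traces, $\sqrt2$ and $\sqrt3$. These are algebraic integers, and the positive units of $\mc O$ are dense in $\R_+$. Choose a real harmonic 1-form $\theta$ whose periods are logarithms of such units and which satisfies
\begin{equation}\label{th}
|(2\theta,\tau)_{L^2}-\pi|<1 .
\end{equation}

Let $\e=e^1+ie^2$ be a local orthonormal coframe, with $d\e=i\om\we\e$ and $*d\om=-1$. We represent sections of powers of the canonical bundle $K_\Sigma$ by functions in the corresponding frames. On $K_\Sigma^{1/2}$, viewed as a real plane bundle, the connection
$$D\psi=d\psi+\tfrac i2\om\psi+\tfrac12\bar\psi\,\bar\e+\theta\psi$$
is flat. Without the last term it is given by the Maurer-Cartan form of $SL_2(\R)$. So in a suitable basis, the monodromy of the dual flat bundle consists of units of $\mc O$ times words in $a^{\pm1},b^{\pm1}$. By Cayley-Hamilton, it preserves the finitely generated dense subgroup
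$$\Ga=(\mc O+\mc Oa+\mc Ob+\mc Oab)\Z^2\subset\R^2.$$

Let $M\to\Sigma$ be the associated flat bundle with fiber the torus $(\Ga\otimes\R)/\Ga$. Foliate the fibers by the kernel of $\Ga\otimes\R\to\R^2$. The leaf closures are the fibers, no leaf is compact, and $\CC$ is the sheaf of translations of $\R^2$. (If $M$ is not orientable, pass to its double cover at the end.) We have $Q^*=T^*\Sigma\oplus K_\Sigma^{1/2}$. Let $f^1,f^2$ correspond to $1,i$ in the second summand, and declare $e^1,e^2,f^1,f^2$ to be oriented and orthonormal.

\nt Step 2. {\em The equations}. Let $E$ be the pullback of $K_\Sigma^{1/4}\oplus K_\Sigma^{-1/4}$. Consider the basic connections
$$A=\tfrac i2\al\,\mathrm{diag}(1,-1)+\Phi_1f^1+\Phi_2f^2,\qquad\Phi_1+i\Phi_2=\begin{pmatrix}0&\be\\ \ga&0\end{pmatrix}.$$
Here $\al=\om/2+\al'$ for a global real 1-form $\al'$, $\be$ is a section of $K_\Sigma$, and $\ga$ is a function. The Higgs field is $(\Phi_1,\Phi_2)$. The FASD equation is the case $s=1$ of the system
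\begin{gather*}
(d\be+(i\om+i\al'+\theta)\be)^{0,1}=\tfrac s2\bar\ga\bar\e,\qquad
(d\ga+(\theta-i\al')\ga)^{0,1}=\tfrac s2\bar\be\bar\e,\\
*d\al=|\be|^2-|\ga|^2 .
\end{gather*}
Put $\ga=e^u$ with $u$ real, $q=\be\ga$ and $\zeta=qe^{-2u}$. The second equation then says $*\al'=du+\theta-s\re(\zeta\e)$. With $\db_\xi=\db+\xi^{0,1}$ on $K_\Sigma$, the other two become
\begin{align}
\db_{2\theta}q&=\tfrac s2e^{2u}(1+|\zeta|^2)\bar\e,\label{e1}\\
\Delta u&=s\dv\re(\zeta\e)+e^{2u}(1-|\zeta|^2)-\tfrac12 .\label{e2}
\end{align}

We will find solutions with $s=1$, $|\zeta|<1$ and $\|q\|_{L^1}$ arbitrarily large. For these, $F_A(e_1,e_2)$ is diagonal and nowhere zero, while the diagonal line is not parallel. So they are strongly irreducible. Their energy is unbounded by Corollary \ref{nocpt}.

\nt Step 3. {\em A normalization}. The operator $\db+\xi^{0,1}$ on functions has a kernel only if $(\xi,\tau)\in2\pi\Z$. Indeed a non-zero solution has no zeros, so it is $e^{v+iv'}$ with $\xi=-dv-*dv'$, and $dv'$ has periods in $2\pi\Z$.

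Let $\mc D$ be the convex set of real harmonic forms $\xi$ with $|(\xi,\tau)|\leq2$. By (\ref{th}), Serre duality and Riemann-Roch, for $\xi\in\mc D$ the operator $\db_{2\theta+\xi}$ is onto, with kernel of complex dimension 2. Identify these kernels continuously with $\mc K=\ker\db_{2\theta}$, using the identity at $\xi=0$.

Let $\mc Z$ be the set of $(s,q)$ with $0\leq s\leq1$, $\|q\|_{L^1}=1$ and
$$\db_{2\theta}q=s|q|\bar\e .$$
By elliptic estimates it is compact in $[0,1]\times C^0$. For $(s,q)\in\mc Z$ we have $\db_{2\theta+\xi'}q=0$, where $\xi'=-2s\re(\bar\e|q|/q)$ and $|\xi'|\leq2$. We set $\xi'=0$ where $q=0$. Write $(\xi')^{0,1}=\xi^{0,1}+\db v$, with $\xi$ harmonic and $v\in L^4_1$ of mean zero. Then $\xi\in\mc D$ and $0\ne e^vq\in\ker\db_{2\theta+\xi}$. This defines $\ell(s,q)\in\mc K\setminus0$.

Each such $q$ has finitely many zeros, so $\xi'\in L^4$ depends continuously on $(s,q)$, and so does $\ell$. By Tietze's theorem, extend $\ell$ to a bounded continuous map on $[0,1]$ times the unit sphere of $L^1$, and then by positive homogeneity in $q$. Thus $|\ell(s,q)|\leq C\|q\|_{L^1}$, and $\ell(0,q)=q$ on $\mc K$. Fix $k\in\mc K$ and impose the further equation
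\begin{equation}\label{e3}
\ell(s,q)=sk .
\end{equation}
It suffices to solve (\ref{e1})--(\ref{e3}) at $s=1$, with $|\zeta|<1$, for every $k$.

\nt Step 4. {\em A priori estimates}. Consider continuous solutions with $s\in[0,1]$ and $|\zeta|\leq1$. They are smooth by elliptic regularity. Integrating (\ref{e2}) gives
\begin{equation}\label{gb}
\int_\Sigma e^{2u}(1-|\zeta|^2)=4\pi .
\end{equation}
The system implies $(d\zeta+2i\al\zeta)^{0,1}=\frac s2(1-|\zeta|^2)\bar\e$. So where $\zeta\neq0$, the function $h=\log|\zeta|\leq0$ satisfies
$$\Delta h=-2e^{2u}(1-e^{2h})+s\dv\big((1-e^{2h})\re(\e/\bar\zeta)\big).$$
The right side is locally $O(|h|+|dh|)$. By the strong maximum principle, the set $\{|\zeta|=1\}$ is open and closed. It is empty by (\ref{gb}).

Next, (\ref{e1}) reads $\db_{2\theta}q-s|q|\bar\e=\frac s2e^{2u}(1-|\zeta|)^2\bar\e$, and the right side is bounded in $L^1$ by (\ref{gb}). If $\|q\|_{L^1}\to\infty$ along a sequence of solutions, then $(s,q/\|q\|_{L^1})$ subconverges in $[0,1]\times L^1$ to a point of $\mc Z$. By (\ref{e3}), $\ell$ vanishes there, which is impossible. So $\|q\|_{L^1}$ is bounded, and
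$$4\pi\leq\int_\Sigma e^{2u}\leq4\pi+\|q\|_{L^1}\le C.$$
Jensen's inequality bounds the mean of $u$ from above. The Green function is bounded below and has integrable gradient, so (\ref{e2}) now bounds $\sup u$. Using (\ref{e2}) again bounds the oscillation of $u$, and $\int e^{2u}\geq4\pi$ bounds $\inf u$. Hence the solutions form a bounded subset of the open set $\{|q|<e^{2u}\}\subset C^0\times C^0$, and none lies on its boundary.

\nt Step 5. {\em The degree}. Let $\Pi$ be the $L^2$ projection onto $\mc K$, and let $\mc G$ be the right inverse of $\db_{2\theta}$ with $\Pi\mc G=0$. Write $R_1,R_2$ for the right sides of (\ref{e1}), (\ref{e2}). The solutions are the fixed points of the compact homotopy
$$T_s(u,q)=\big((\Delta-1)^{-1}(R_2-u),\ \mc GR_1+\Pi q+sk-\ell(s,q)\big).$$
By Step 4, the Leray-Schauder degree of $1-T_s$ on the part of $\{|q|<e^{2u}\}$ in a large ball is independent of $s$. The map $T_0$ takes values in $C^0\times\mc K$, and sends that subspace into $C^0\times0$. So the degree can be computed on $C^0\times0$. There the only fixed point is $e^{2u}=1/2$, by the maximum principle, and the derivative of $T_0$ vanishes at it. The degree is therefore 1, and $T_1$ has a fixed point. This completes the proof of Theorem \ref{sharp}. q.e.d.\\

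Theorem \ref{sharp} does not assert that compactness fails on every exceptional foliation. By Theorem \ref{conv}, deciding this for the strongly irreducible connections on a given one reduces to deciding whether their energy is bounded.

\begin{thebibliography}{99}

\bibitem{akl} M. Anderson, P. Kronheimer and C. LeBrun, {\em Complete Ricci-flat K\"ahler manifolds of infinite topological type}, Comm. Math. Phys. 125 (1989).

\bibitem{bh} D. Baraglia and P. Hekmati, {\em A foliated Hitchin-Kobayashi correspondence}, Adv. Math. 408 (2022), 108661.

\bibitem{bgv} N. Berline, E. Getzler and M. Vergne, {\em Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem{ca} Y. Carri\`ere, {\em Flots riemanniens}, Ast\'erisque 116 (1984).

\bibitem{cw} X. Chen and R. Wentworth, {\em Compactness for $\Omega$-Yang-Mills connections}, arXiv:2106.09131.

\bibitem{cd} E. Corrigan, C. Devchand, D. Fairlie and J. Nuyts, {\em First-order equations for gauge fields in spaces of dimension greater than four}, Nuclear Phys. B 214 (1983).

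\bibitem{dk} S. Donaldson and P. Kronheimer, {\em The Geometry of Four-Manifolds}, Oxford, 1990.

\bibitem{ds} S. Donaldson and E. Segal, {\em Gauge theory in higher dimensions, II}, Surveys in Differential Geometry 16 (2011).

\bibitem{dt} S. Donaldson and R. Thomas, {\em Gauge theory in higher dimensions}, in The Geometric Universe, Oxford, 1998.

\bibitem{el} A. El Kacimi-Alaoui, {\em Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications}, Compositio Math. 73 (1990).

\bibitem{gh} G. Gibbons and S. Hawking, {\em Gravitational multi-instantons}, Phys. Lett. B 78 (1978).

\bibitem{gt} D. Gilbarg and N. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{hi} N. Hitchin, {\em The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987).

\bibitem{jt} A. Jaffe and C. Taubes, {\em Vortices and Monopoles}, Birkh\"auser, 1980.

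\bibitem{klw} Y. Kordyukov, M. Lejmi and P. Weber, {\em Seiberg-Witten invariants on manifolds with Riemannian foliations of codimension 4}, J. Geom. Phys. 107 (2016).

\bibitem{kr} P. Kronheimer, {\em Monopoles and Taub-NUT metrics}, M.Sc. thesis, Oxford, 1985.

\bibitem{km} P. Kronheimer and T. Mrowka, {\em Embedded surfaces and the structure of Donaldson's polynomial invariants}, J. Differential Geom. 41 (1995).

\bibitem{li} W. Liu, {\em A generalization of Molino's theory and equivariant basic \^A-genus characters}, arXiv:2105.07549.

\bibitem{ma} X. Masa, {\em Duality and minimality in Riemannian foliations}, Comment. Math. Helv. 67 (1992).

\bibitem{m} P. Molino, {\em Riemannian Foliations}, Birkh\"auser, 1988.

\bibitem{se} V. Sergiescu, {\em Cohomologie basique et dualit\'e des feuilletages riemanniens}, Ann. Inst. Fourier 35 (1985).

\bibitem{t} G. Tian, {\em Gauge theory and calibrated geometry, I}, Ann. of Math. 151 (2000).

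\bibitem{u1} K. Uhlenbeck, {\em Removable singularities in Yang-Mills fields}, Comm. Math. Phys. 83 (1982).

\bibitem{u2} K. Uhlenbeck, {\em Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982).

\bibitem{w} S. Wang, {\em A higher dimensional foliated Donaldson theory, I}, arXiv:1212.6774.

\end{thebibliography}

\end{document}
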